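# A short proof that 3-algebraic links are generated by trivial links in the cubic skein module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przytycki and Tsukamoto proved that every 3-algebraic link is a linear combination of trivial links in the fourth (cubic) skein module, and hence is 3-move equivalent to a trivial link. They did so by showing that the span of forty tangles is closed under products and under rotation. We deduce both closure properties from one equality, $ABAB=BABA$, where $A$ and $B$ are the algebras spanned by the elementary tangles on the upper and lower pairs of strands. The equality makes $ABAB$ an algebra. It also makes $ABAB$ rotation invariant, because $BABA$ is the rotation of $ABAB$.

## 1. The theorem

Let $R$ be a commutative ring with identity, and let $a,b_0,b_1,b_2,b_3,b_\infty\in R$, with $a,b_0,b_3$ invertible. Links and tangles are unoriented and framed, and diagrams carry the blackboard framing. An $n$-tangle has $n$ endpoints on the left and $n$ on the right. Tangles are multiplied by concatenation from left to right.

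Write $1$ for the 2-tangle made of two horizontal arcs, $e$ for the one made of two vertical arcs, and $s$ for the positive half twist. The *cubic skein module* of links in $S^3$, or of $n$-tangles in a ball, is the free $R$-module on isotopy classes modulo two relations. A positive full twist of the framing multiplies by $a$, and inside any ball

$$b_0\,1+b_1s+b_2s^2+b_3s^3+b_\infty e=0. \tag{1}$$

The fourth skein module of [PT] is the case $b_\infty=0$.

Draw 3-tangles in a disc with six equally spaced endpoints, and let $r$ be the counterclockwise rotation through $\pi/3$. The *3-algebraic tangles* form the smallest class that contains all 3-tangles with at most one crossing and contains $r^i(P)\,r^j(Q)$ whenever it contains $P$ and $Q$. A *3-algebraic link* is obtained by closing a 3-algebraic tangle with three disjoint arcs in the plane.

**Theorem** (Przytycki–Tsukamoto).

1. *Every 3-algebraic link is an $R$-linear combination of trivial links in the cubic skein module of $S^3$.*
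2. *Every 3-algebraic tangle is an $R$-linear combination of forty basic tangles, listed in Section 4, with trivial components allowed.*
3. *Every 3-algebraic link can be changed to a trivial link by 3-moves $s^3\leftrightarrow 1$. Every 3-algebraic tangle can be changed by 3-moves to a basic tangle, with trivial components allowed.*

For $b_\infty=0$, part 1 is the main theorem of [PT], Theorem 8.3. Part 2 is its Theorem 8.11, and the link statement of part 3 is its Theorem 8.4.

### Previous work

The proof in [PT, §8] has four stages.

- It reduces all 3-braids to 24 basic braids, by induction on crossings and three skein expansions (8.6–8.8).
- It adds 16 non-invertible tangles and shows that products of the resulting 40 tangles stay in their span (8.9). The 1024 products with a non-invertible factor are left to the reader.
- It shows that rotations of the 40 tangles stay in their span (8.10). This takes two further skein identities, read from a figure.
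- It reduces the closures of the 40 tangles to trivial links. This is also left to the reader.

The recent account [B+, §10] uses the same forty tangles for the five-term relation (1). I know of no proof shorter than that of [PT], so I take it as the benchmark. The 3-move statement is false for general links [DP].

For braids alone, the quotient of the group algebra of the 3-strand braid group by a cubic relation is the cubic Hecke algebra, of rank 24 [BM]. Marin [Ma, §3] gives an elementary bimodule decomposition of it. He deduces that it equals $u_1u_2u_1u_2=u_2u_1u_2u_1$, where $u_i$ is the subalgebra generated by the $i$th braid generator. Lemma 4 below is the tangle analogue of that equality, and its braid manipulations, like those in Section 4, are variants of [Ma, §2]. Comparing alternating products of 2-boxes is also the idea behind Liu's Yang–Baxter relation planar algebras [Li], where the products have length three.

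### What is new

The proof is new; the statement is not. The main observation is that rotating a diagram of shape $ABAB$ gives a diagram of shape $BABA$, by a planar isotopy. The equality $ABAB=BABA$, which we prove directly, therefore replaces the first three stages above. The last stage reduces to four diagrams with at most one crossing.

The proof of part 1 uses no list of basic 3-tangles, no multiplication table, no induction on crossings and no skein computation for rotations. The forty generators are read off afterwards. No result of the cited papers is assumed.

## 2. Four lemmas

Let $K=R[t]$ act on all the skein modules, with $t$ adding a split zero-framed unknot. Spans are taken over $K$, and $PQ$ denotes the span of the products of elements of $P$ and $Q$. The skein modules of 2-tangles and of 3-tangles are $K$-algebras, and $r$ is $K$-linear.

Let $E=\{1,e,s,s^{-1}\}$. A quarter turn in the plane, written $x\mapsto\bar x$, permutes $E$: it exchanges $1$ with $e$, and $s$ with $s^{-1}$.

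**Lemma 1.** *The span $U$ of $E$ is an algebra. It is also spanned by $e$ together with any three consecutive powers of $s$.*

*Proof.* We have $e^2=te$, and the framing relation gives $s^ke,\ es^k\in Ke$. Multiplying (1) by $s^k$ gives

$$b_0s^k+b_1s^{k+1}+b_2s^{k+2}+b_3s^{k+3}\in Ke.$$

As $b_0$ and $b_3$ are units, the span of $e,s^k,s^{k+1},s^{k+2}$ does not depend on $k\in\mathbb Z$. It therefore equals the span of $e$ and all powers of $s$, which is an algebra. ∎

For a 2-tangle $x$, let $x_1$ and $x_2$ be the 3-tangles obtained by placing $x$ on the upper two and on the lower two strands. A *letter* is an $x_i$ with $x\in E$, and a *word* is a product of letters. Put

$$A=\{x_1:x\in U\},\qquad B=\{x_2:x\in U\},\qquad M=ABAB.$$

By Lemma 1, $A$ and $B$ are algebras containing $1$.

**Lemma 2.** *For $w,x,y,z\in E$ we have $r(w_1x_2y_1z_2)=w_2\,\bar y_1\,\bar x_2\,z_1$. Hence $r(ABAB)=BABA$.*

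*Proof.* Number the endpoints counterclockwise, so that $r$ adds $1$ modulo $6$. Draw each letter as a four-valent vertex.

```
      w₁ x₂ y₁ z₂                      w₂ y₁ x₂ z₁

 1 ----w-----y------- 6          1 -------y-----z---- 6
 2 ___/ \   / \   ___ 5          2 ___   / \   / \___ 5
         \ /   \ /                    \ /   \ /
 3 -------x-----z---- 4          3 ----w-----x------- 4
```

Each picture consists of two triangles sharing the edge $xy$, and $r$ carries the first picture to the second. To check this, list the neighbours of each vertex clockwise from its upper left corner.

| vertex | in $w_1x_2y_1z_2$ | after applying $r$ | in $w_2y_1x_2z_1$ |
|---|---|---|---|
| $w$ | $1,y,x,2$ | $2,y,x,3$ | $2,y,x,3$ |
| $x$ | $w,y,z,3$ | $w,y,z,4$ | $y,z,4,w$ |
| $y$ | $w,6,z,x$ | $w,1,z,x$ | $1,z,x,w$ |
| $z$ | $y,5,4,x$ | $y,6,5,x$ | $y,6,5,x$ |

The last two columns give the same cyclic orders, so they describe the same connected plane graph. The starting corners agree at $w$ and $z$, and differ by a quarter turn at $x$ and $y$. This proves the formula. The second assertion follows because $x\mapsto\bar x$ permutes $E$. ∎

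**Lemma 3.** *Every word containing $e_1$ or $e_2$ lies in $Ae_2A$.*

*Proof.* For $x\in E$ there are planar isotopies

$$e_2e_1x_2=e_2\bar x_1,\qquad x_2e_1e_2=\bar x_1e_2.$$

These are the familiar tangle identities $e_2e_1e_2=e_2$, $\ e_2e_1s_2^{\pm1}=e_2s_1^{\mp1}$ and $s_2^{\pm1}e_1e_2=s_1^{\mp1}e_2$.

Thus $e_2A=e_2e_1B$, so this module is stable under right multiplication by both $A$ and $B$. Likewise $Ae_2=Be_1e_2$ is stable under left multiplication by both. Every word containing $e_2$ therefore lies in $Ae_2A$. Finally, $e_1=e_1e_2e_1$. ∎

We use the third Reidemeister move in the following form. If $\{i,j\}=\{1,2\}$ and $p,q,m\in\{\pm1\}$, then

$$s_i^{p}s_j^{q}s_i^{m}=s_j^{m}s_i^{q}s_j^{p}\qquad\text{whenever } q=p \text{ or } q=m. \tag{2}$$

Put $N=ABA+BAB$, and note that $N\subseteq BABA$. Put also

$$X_+=s_1s_2^{-1}s_1s_2^{-1},\qquad X_-=s_1^{-1}s_2s_1^{-1}s_2.$$

**Lemma 4.**

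*(a) Every word $w_1x_2y_1z_2$ other than $X_+$ and $X_-$ lies in $N$.*

*(b) $ABAB=BABA$.*

*Proof.* (a) If one of $w,x,y,z$ is $1$, the word lies in $ABA$ or $BAB$. If one of them is $e$, it lies in $ABA$ by Lemma 3. Otherwise all four letters are crossings, and two consecutive exponents agree. Then (2) applies to the first three letters or to the last three. This puts the word in $BAB\cdot B=BAB$ or in $A\cdot ABA=ABA$.

(b) Write $X_\pm=u_1u_2^{-1}u_1u_2^{-1}$ with $u=s^{\pm1}$. By Lemma 1, its second letter is a linear combination of $e_2,\ 1,\ u_2,\ u_2^2$. The first three resulting terms lie in $N$ by (a). For the fourth, two applications of (2) give

$$u_1u_2\,(u_2u_1u_2^{-1})=(u_1u_2u_1^{-1})\,u_2u_1=u_2^{-1}u_1u_2^2u_1\in BABA.$$

So $X_\pm\in BABA$. With (a) and Lemma 2, this gives $M\subseteq BABA=r(M)$. Hence $M\subseteq r(M)\subseteq\dots\subseteq r^6(M)=M$, and equality holds throughout. ∎

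## 3. Proof of part 1

**Proposition.** *$M$ is a rotation-invariant algebra, and it contains every 3-algebraic tangle.*

*Proof.* From $M=ABAB$ we get $AM\subseteq M$, and from $M=BABA$ we get $BM\subseteq M$. Hence $MM\subseteq M$. Also $r(M)=BABA=M$.

It remains to see that $M$ contains every diagram with at most one crossing. Trivial circles and kinks only contribute scalars in $K$, so remove them. If no crossing is left, the diagram is one of $1,e_1,e_2,e_1e_2,e_2e_1$. Otherwise the four edges at the crossing run to the boundary. The remaining arc lies in one of the four sectors they cut out, so it joins adjacent endpoints. The diagram is then a rotation of $s_1^{\pm1}$. All these diagrams lie in $M$. ∎

Let $\operatorname{cl}$ denote the braid-style closure of 3-tangles. It is $K$-linear and satisfies $\operatorname{cl}(PQ)=\operatorname{cl}(QP)$.

Let $L$ be obtained by closing a 3-algebraic tangle $T$, and view the diagram on $S^2$. Some closing arc joins two adjacent endpoints. Rotate the whole diagram so that these are $4$ and $5$. By the Proposition, we still have $T\in M$.

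The other two arcs join either $2$–$3$ and $1$–$6$, or $1$–$2$ and $3$–$6$. Accordingly, $L$ is $\operatorname{cl}(Te_2)$ or $\operatorname{cl}(Te_2e_1)$. Since $T$ is a linear combination of words, Lemma 3 gives

$$L\in\operatorname{cl}(Ae_2A)=\operatorname{cl}(Ae_2).$$

This module is spanned over $K$ by the closures of $e_2$, $e_1e_2$, $s_1e_2$ and $s_1^{-1}e_2$. Each has at most one crossing, so it is a power of $a$ times a trivial link. Multiplication by $t$ takes trivial links to trivial links. Thus $L$ is an $R$-linear combination of trivial links. ∎

## 4. Proofs of parts 2 and 3

**Part 2.** The forty basic tangles are the following, with all signs chosen independently. The first 24 are braids.

| tangles | number |
|---|---|
| $1,\quad s_1^{\pm1},\quad s_2^{\pm1}$ | 5 |
| $s_1^{\pm1}s_2^{\pm1},\quad s_2^{\pm1}s_1^{\pm1}$ | 8 |
| $s_1^{\pm1}s_2^{\pm1}s_1^{\pm1},\quad s_2s_1^{-1}s_2,\quad s_2^{-1}s_1s_2^{-1}$ | 10 |
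| $X_+$ | 1 |
| $x_1e_2y_1$ with $x,y\in E$ | 16 |

The module $N$ is spanned by the words $x_1y_2z_1$ and $x_2y_1z_2$. If $y=1$, such a word is a combination of single letters by Lemma 1. Any word containing an $e_i$ is a combination of the last 16 tangles by Lemma 3. The remaining words are braids in the first three rows, after applying (2) if necessary. So $N$ lies in the span of the list.

By Lemma 4(a), $M=N+KX_++KX_-$. To remove $X_-$, expand its first letter in terms of $e_1,1,s_1,s_1^2$. By Lemma 4(a), $X_-$ is congruent modulo $N$ to a multiple of

$$s_1(s_1s_2s_1^{-1})s_2=s_1s_2^{-1}s_1s_2^{2},$$

where the equality is (2). Now expand $s_2^2$ in terms of $e_2,1,s_2,s_2^{-1}$. By Lemma 4(a) again, this element lies in $N+KX_+$. Hence $M=N+KX_+$ is spanned over $K$ by the forty tangles, and the Proposition gives part 2. ∎

**Part 3.** As in [PT], take $R=\mathbb Z$, $a=b_0=1$, $b_3=-1$ and $b_1=b_2=b_\infty=0$. The relations now only forget the framing and identify links or tangles that differ by a 3-move. The skein module is therefore the free abelian group on the 3-move classes. A basis element that is a linear combination of certain basis elements must be one of them. So parts 1 and 2 give part 3. ∎

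**Remark.** As noted in [PT], the theorem covers closed 3-braids and 3-bridge links. Each is obtained from a crossingless 3-tangle by repeatedly twisting two adjacent endpoints and then closing, and each twist is, up to rotation, multiplication by $s_1^{\pm1}$. The companion result for 2-algebraic tangles follows from Lemma 1, since $U$ is an algebra invariant under the quarter turn.
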